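\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,cite}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{Def}{Definition}

\title{An elementary proof of the lifespan estimate for generalized
Tricomi equations with derivative nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lai and Schiavone on
blow-up and lifespan for
\[
u_{tt}-t^{2m}\Delta u=|u_t|^p,\qquad m\ge0.
\]
It covers all dimensions, the endpoint exponent and the sign-changing data
allowed in their statement. After a correction at $t=0$, the average
$\int u\,e^{x_1}dx$ is a convex function $w$ of time. Completing a square
shows that a weighted version of the product $ww'$ satisfies a separable
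first-order differential inequality, and one integration gives the theorem.
No asymptotic formula for Bessel functions, rescaled cut-off or iteration is
needed.
\end{abstract}

\section{Introduction}

Let $n\ge1$, $m\ge0$ and $p>1$. This note concerns the Cauchy problem
\begin{equation}\label{Tricomi}
\left\{
\begin{aligned}
&u_{tt}-t^{2m}\Delta u=|u_t|^p &&\text{in }[0,T)\times\R^n,\\
&u(0,x)=\e f(x),\quad u_t(0,x)=\e g(x) &&\text{for }x\in\R^n,
\end{aligned}
\right.
\end{equation}
with a small parameter $\e>0$ and data satisfying
\begin{equation}\label{data}
f\in H^1(\R^n),\qquad g\in H^{1-\frac1{m+1}}(\R^n),\qquad
\supp f\cup\supp g\subset\{|x|\le1\}.
\end{equation}
The distance travelled by a wave up to time $t$ is
\[
A(t):=\frac{t^{m+1}}{m+1}.
\]

When $m=0$, \eqref{Tricomi} is the subject of the Glassey conjecture, whose
critical exponent is $p_G(n)=1+\frac2{n-1}$. The first blow-up result is due
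to John \cite{John}. Zhou \cite{Zhou} obtained blow-up and upper lifespan
bounds for $1<p\le p_G(n)$ in every dimension. For global existence above
$p_G(n)$, see \cite{HWY} and its references.

For $m>0$, Lucente and Palmieri \cite{LP} proved blow-up when
$p\le p_G((m+1)n)$ by means of an integral representation formula.
Independently, Lai and Schiavone \cite{LS} reached the larger range in
Theorem~\ref{main} below. They adapt the test function method of \cite{ISW},
combining a modified Bessel function with a family of rescaled cut-offs, and
then integrate over the scale of the cut-off.

The work closest to ours is the second proof, given by Hamouda and Hamza
\cite{HH} for non-negative data. They average $u$ and $u_t$ against a decaying
solution of the linear equation and prove a coercivity lemma for each average.
They then compare the second average with the time integral of the nonlinear
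term, which leads to a first-order differential inequality. This scheme was
extended to equations with damping and mass in \cite{BHHT}. Comparison
arguments of this kind for constant speed appear in \cite{LT} and, recently,
in \cite{NP}. Both \cite{LS} and \cite{HH} depend on the precise large-time
behavior of a Bessel function and of its derivative.

Our proof uses a quadratic functional in place of these linear ones. The
motivation is as follows. A growing solution of $y''=t^{2m}y$ has size
$t^{-m/2}e^{A}$, and its derivative has size $t^{m/2}e^{A}$. The powers of $t$
determine the blow-up range, so a linear functional has to keep track of them.
In the product $yy'$ they cancel. Accordingly, if $w''=t^{2m}w+N$, then
\begin{equation}\label{key}
\big(e^{-2A}ww'\big)'=e^{-2A}\big[(w'-t^mw)^2+wN\big],
\end{equation}
with an explicit weight and no error term. The factor $t^{m/2}$ is recovered
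afterwards from the convexity of $w$.

Some ingredients are borrowed. Averaging against exponentials goes back, in
this setting, to Yordanov and Zhang \cite{YZ}; we use the single function
$e^{x_1}$ in place of their spherical mean. The decaying solution of
$y''=t^{2m}y$ was used for Tricomi equations by He, Witt and Yin \cite{He},
and it also underlies \cite{LS,HH}. Here it serves only to cancel an initial
value, and no rate of decay is required. Differentiating $ww'$ is a classical
device for second-order ordinary differential equations. What we contribute is
its use, through Lemma~\ref{lem:convex}, in place of the asymptotic analysis
and the comparison arguments.

\section{Main Result}

We work with the class of solutions of \cite{LS}.

\begin{Def}\label{def}
Let $0<T\le\infty$. A weak solution of \eqref{Tricomi} on $[0,T)$ is a function
\[
u\in C([0,T),H^1(\R^n))\cap C^1([0,T),H^{1-\frac1{m+1}}(\R^n)),
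\qquad u_t\in L^p_{\rm loc}((0,T)\times\R^n),
\]
which takes the data $(\e f,\e g)$ at $t=0$ and satisfies
\begin{equation}\label{weak}
\e\int_{\R^n}g\,\Psi(0,\cdot)\,dx+\int_0^T\!\!\int_{\R^n}|u_t|^p\Psi\,dxdt
=\int_0^T\!\!\int_{\R^n}\big(t^{2m}\nabla u\cdot\nabla\Psi-u_t\Psi_t\big)\,dxdt
\end{equation}
for all $\Psi\in C^1_0([0,T)\times\R^n)\cap C^\infty((0,T)\times\R^n)$.
\end{Def}

Set
\[
\gamma_T:=2-[(m+1)(n-1)-m](p-1),
\]
\[
p_T(n,m):=
\begin{cases}
1+\dfrac{2}{(m+1)(n-1)-m}&\text{if }n\ge2,\\[2mm]
+\infty&\text{if }n=1.
\end{cases}
\]
Thus $\gamma_T>0$ for $1<p<p_T(n,m)$, and $\gamma_T=0$ for $p=p_T(n,m)$ when
$n\ge2$. The condition on the data involves the constant
\[
a(m):=[2(m+1)]^{\frac m{m+1}}\,
\frac{\Gamma\big(\frac12+\frac m{2(m+1)}\big)}
{\Gamma\big(\frac12-\frac m{2(m+1)}\big)}.
\]

\begin{thm}[Lai and Schiavone \cite{LS}]\label{main}
Let $n\ge1$, $m\ge0$, and let $p$ be a real number with $1<p\le p_T(n,m)$.
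Suppose that $f,g$ satisfy \eqref{data} and that $a(m)f+g$ is non-negative and
not identically zero. There is a constant $C=C(f,g,m,n,p)$ with the following
property. If $0<\e\le1$ and $u$ is a weak solution of \eqref{Tricomi} on
$[0,T)$ with
\begin{equation}\label{cone}
\supp u\subset\{(t,x):|x|\le R(t)\},\qquad R(t):=1+A(t),
\end{equation}
then
\begin{equation}\label{life}
T\le
\begin{cases}
C\e^{-\frac{2(p-1)}{\gamma_T}}&\text{if }1<p<p_T(n,m),\\[1mm]
\exp\big(C\e^{-(p-1)}\big)&\text{if }p=p_T(n,m).
\end{cases}
\end{equation}
In particular, the lifespan $T_\e$ is finite and obeys the same bounds.
\end{thm}

\begin{rem}
The sign condition enters the proof only through
\begin{equation}\label{delta}
\delta:=\int_{\R^n}\big(a(m)f+g\big)e^{x_1}dx>0.
\end{equation}
By rotation, it is enough to have this inequality with $x\cdot\omega$ in place
of $x_1$ for one unit vector $\omega$.
\end{rem}

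\section{Blow-up via a quadratic functional}

We need two facts about ordinary differential equations. The first accounts
for the constant $a(m)$. The integral in its proof is a standard
representation of a modified Bessel function \cite[(10.32.10)]{DLMF}, but we
verify directly everything that we use.

\begin{lem}\label{lem:rho}
There is $\rho\in C^1([0,\infty))\cap C^2((0,\infty))$ such that
\[
\rho''=t^{2m}\rho,\qquad \rho(0)=1,\qquad \rho'(0)=-a(m),\qquad
\lim_{t\to\infty}\rho'(t)=0.
\]
\end{lem}

\begin{proof}
Put $\nu:=\frac1{2(m+1)}$, $b(t):=\nu^2t^{1/\nu}$ and
\[
J_\alpha(t):=\int_0^\infty s^{\alpha-1}e^{-s-b(t)/s}\,ds,\qquad 0<\alpha<1.
\]
By dominated convergence, $J_\alpha$ is continuous on $[0,\infty)$, with
$J_\alpha(0)=\Gamma(\alpha)$ and $J_\alpha(t)\to0$ as $t\to\infty$. For $t>0$,
differentiation under the integral and the substitution $s\mapsto b/s$ give
\[
J_\alpha'=-b'\,b^{\alpha-1}J_{1-\alpha}
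=-\nu^{2\alpha-1}t^{\alpha/\nu-1}J_{1-\alpha}.
\]
In particular,
\[
J_\nu'=-\nu^{2\nu-1}J_{1-\nu},\qquad J_{1-\nu}'=-\nu^{1-2\nu}t^{2m}J_\nu.
\]
Since $a(m)=\nu^{2\nu-1}\Gamma(1-\nu)/\Gamma(\nu)$, we can take
$\rho:=J_\nu/\Gamma(\nu)$.
\end{proof}

The second fact is the core of the argument. From now on, relations involving
$w''$, $F''$, $E'$ or $N$ are meant almost everywhere.

\begin{lem}\label{lem:convex}
Let $w\in C^1([0,T))$, with $w'$ locally absolutely continuous on $(0,T)$,
satisfy
\[
w''=t^{2m}w+N,\qquad N\ge0,\qquad w(0)=0,\qquad w'(0)>0,
\]
and set $E:=e^{-2A}ww'$. Then, on $(0,T)$,
\begin{gather}
w'\ge w'(0),\qquad w\ge w'(0)\,t,\label{pos}\\
E'\ge\frac{N}{w'}\,E,\qquad
w'\ge(m+1)^{-1/4}\,t^{m/2}e^{A}E^{1/2}.\label{two}
\end{gather}
\end{lem}

\begin{proof}
As long as $w'>0$, we have $w\ge0$, hence $w''\ge0$ and $w'\ge w'(0)$.
So $w'$ never reaches zero, and $w$ is convex on $[0,T)$. This gives
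\eqref{pos} and also $w\le tw'$.

Since $A'=t^m$, we have
\[
E'=e^{-2A}\big[(w')^2-2t^mww'+t^{2m}w^2+wN\big]\ge e^{-2A}wN=\frac N{w'}E,
\]
which is the first inequality in \eqref{two}.

For the second, we use $w\le tw'$ and $t^{2m}w\le w''$ to get
\[
\big(t^{2m}w^2\big)'=2t^{2m}w\Big(w'+\frac{mw}t\Big)\le2(m+1)w''w'
=(m+1)\big((w')^2\big)'.
\]
As $w(0)=0$, integration yields $t^mw\le\sqrt{m+1}\,w'$. Multiplying by $w'$,
we obtain $t^me^{2A}E\le\sqrt{m+1}\,(w')^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Below, $c$ and $C$ denote positive constants depending only on $f,g,m,n,p$,
and $d:=\frac{(m+1)(n-1)}2$.

\medskip\noindent
\textbf{Step 1: averaging.} Define
\[
F(t):=\int_{\R^n}u(t,x)e^{x_1}dx,\qquad
N(t):=\int_{\R^n}|u_t(t,x)|^pe^{x_1}dx.
\]
By Definition~\ref{def} and \eqref{cone}, $F\in C^1([0,T))$ and
$N\in L^1_{\rm loc}((0,T))$. In \eqref{weak} take $\Psi=\psi(t)e^{x_1}$ with
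$\psi\in C_0^\infty((0,T))$. This is allowed by \eqref{cone}, because $\Psi$
can be truncated away from the support of $u$. Integrating by parts in $x$ and
using $\Delta e^{x_1}=e^{x_1}$, we find
\begin{equation}\label{F}
F''=t^{2m}F+N
\end{equation}
in the sense of distributions. Hence $F'$ is locally absolutely continuous on
$(0,T)$, and \eqref{F} holds almost everywhere.

The section $x_1=R-s$ of the ball $|x|\le R$ has radius at most $\sqrt{2Rs}$
(it is a point if $n=1$). For $t\ge1$ we have $R=R(t)\le2t^{m+1}$, so
\[
\int_{|x|\le R}e^{x_1}dx\le Ce^{R}\int_0^\infty(Rs)^{\frac{n-1}2}e^{-s}ds
\le Ct^de^{A}.
\]
H\"older's inequality with respect to $e^{x_1}dx$ now gives
\begin{equation}\label{holder}
N\ge c\,\big(t^de^{A}\big)^{1-p}|F'|^p\qquad\text{for }1\le t<T.
\end{equation}

\medskip\noindent
\textbf{Step 2: removing the initial value.} Write $F(0)=\e f_0$, where
$f_0:=\int_{\R^n}fe^{x_1}dx$, and set
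\[
w:=F-\e f_0\,\rho.
\]
By \eqref{F}, Lemma~\ref{lem:rho} and \eqref{delta},
\[
w''=t^{2m}w+N,\qquad w(0)=0,\qquad w'(0)=\e\delta>0,
\]
so Lemma~\ref{lem:convex} applies. Fix $t_0\ge1$, independent of $\e$, such
that $|f_0\rho'(t)|\le\delta/2$ for $t\ge t_0$. We may assume $T>t_0$, since
otherwise \eqref{life} holds for $\e\le1$ with a large enough $C$. Then
\eqref{pos} gives
\begin{equation}\label{start}
F'\ge w'-\frac{\e\delta}2\ge\frac{w'}2\quad\text{on }[t_0,T),
\qquad\text{and}\qquad E(t_0)\ge c\,\e^2.
\end{equation}

\medskip\noindent
\textbf{Step 3: integration.} On $(t_0,T)$, the inequalities \eqref{two},
\eqref{holder} and \eqref{start} combine to give
\[
\frac{E'}E\ge\frac N{w'}\ge c\,\big(t^{-d}e^{-A}w'\big)^{p-1}
\ge c\,t^{(\frac m2-d)(p-1)}E^{\frac{p-1}2}.
\]
Since $(\frac m2-d)(p-1)=\frac{\gamma_T}2-1$, this says that
\[
-\big(E^{-\frac{p-1}2}\big)'\ge c\,t^{\frac{\gamma_T}2-1}.
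\]
We integrate from $t_0$, use $E>0$, and let the upper limit tend to $T$:
\[
\int_{t_0}^Tt^{\frac{\gamma_T}2-1}dt\le C\,E(t_0)^{-\frac{p-1}2}
\le C\e^{-(p-1)}.
\]
If $\gamma_T>0$, then $T^{\gamma_T/2}\le t_0^{\gamma_T/2}+C\e^{-(p-1)}$.
If $\gamma_T=0$, then $\ln T\le\ln t_0+C\e^{-(p-1)}$. As $\e\le1$, the terms
containing $t_0$ can be absorbed into $C\e^{-(p-1)}$, and \eqref{life} follows.
\end{proof}

\end{document}
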